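# A short proof that real elements of $G_2$ are products of two involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group of type $G_2$ over a field $k$ of characteristic not 2. We give a short proof that an element of $G(k)$ is conjugate to its inverse if and only if it is a product of two involutions. For non-unipotent elements, and so for semisimple ones, the proof consists of three lemmas of linear algebra. For unipotent elements it uses the three nontrivial involutions of a split torus. This reproves the main theorem of Singh and Thakur. The unipotent half of that theorem, as originally stated, is false over some fields of characteristic 3, and we determine all the exceptions.

## 1. Introduction

An *involution* is an element whose square is $1$. An element $g$ of a group is *real* if it is conjugate to $g^{-1}$, and *strongly real* if it is a product of two involutions. Equivalently, $g$ is strongly real if some involution conjugates it to $g^{-1}$. So strongly real elements are real.

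Throughout, $k$ is a field of characteristic not 2, not necessarily perfect, and $G$ is a group of type $G_2$ over $k$. Conjugacy and involutions are taken in $G(k)$.

### Previous results

The main theorem of Singh and Thakur [ST1, Theorem 6.3] asserts that a semisimple element of $G(k)$ is real if and only if it is strongly real, and that every unipotent element is strongly real.

Their proof quotes Wonenburger [W] for unipotent elements and for elements that stabilize a quaternion subalgebra. It places each remaining semisimple element in a subgroup $SU_3$ or $SL_3$, and describes the maximal tori of unitary groups by étale algebras. It then treats the two subgroups separately, using matrix factorizations and criteria of Neumann [N] and Wonenburger.

The strongest earlier result I know is [ST2, Theorem A.1.4]. It extends the equivalence to all non-unipotent elements, again by cases on a fixed quadratic subalgebra. It states the unipotent assertion under the extra hypothesis $\operatorname{char}k\ne3$. The same paper gives a short argument for strongly regular elements over perfect fields [ST2, Theorem 2.1.2], based on a theorem of Richardson and Springer.

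Some restriction in characteristic 3 is necessary: the unipotent classes 9B and 9C of $G_2(3)$ are not real ([At]; see also [E]). So the statement in [ST1] cannot be proved verbatim. We prove its semisimple half without restriction, and its unipotent half for every pair $(k,G)$ for which it is true.

### The result

In characteristic 3, let $\wp(k)$ be the additive group $\{r^3-r:r\in k\}$.

**Theorem.**

**(a)** *An element of $G(k)$ is real if and only if it is strongly real.*

**(b)** *Every unipotent element of $G(k)$ is strongly real, unless*
$$\operatorname{char}k=3,\qquad G\text{ is split},\qquad\text{and}\qquad \wp(k)\ne k.\tag{$*$}$$

**(c)** *In case $(*)$, $G(k)$ contains unipotent elements that are not real. They are all regular, and Proposition 7 identifies them.*

### What is new

The main contribution is the proof. It rests on two observations.

- If $g$ has a cyclic vector in the 7-dimensional representation, then every element that inverts $g$ is already an involution. If $g$ has no cyclic vector and is not unipotent, a dimension count produces a stable quaternion subalgebra.
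- A unipotent element is strongly real as soon as its coordinates at two orthogonal positive roots vanish.

The proof uses no subgroups $SU_3$ or $SL_3$, hermitian forms, classification of tori, or factorization criteria. It quotes no earlier result on reality. In particular, both statements that [ST1] takes from [W] for the unipotent and quaternion cases are proved here, the first with the necessary exception. I have not found the characteristic 3 statements for unipotent elements over arbitrary fields in the literature.

### Standard facts on octonions

We have $G(k)=\operatorname{Aut}(C)$ for an octonion algebra $C$ over $k$ [KMRT, §§25–26]. Let $N$ be its norm, let $(\,,)$ be the symmetric bilinear form with $(x,x)=N(x)$, and put $\operatorname{tr}x=x+\bar x$. Automorphisms are isometries. They act faithfully on the 7-dimensional nondegenerate space $V=1^\perp$ of elements of trace zero. For $x\in V$ we have $x^2=-N(x)$.

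We use the following facts from [SV, Chapters 1–2].

**(O1)** A nondegenerate subalgebra containing $1$ has dimension 1, 2, 4 or 8. In dimension 4 it is a quaternion algebra. A nondegenerate plane in $V$ generates a quaternion subalgebra.

**(O2)** If $D$ is a quaternion subalgebra and $\ell\in D^\perp$ has $N(\ell)\neq0$, then $D^\perp=D\ell$ and
$$(x+y\ell)(z+w\ell)=\bigl(xz-N(\ell)\,\bar wy\bigr)+(wx+y\bar z)\ell\qquad(x,y,z,w\in D).$$
Every isomorphism between two quaternion subalgebras extends to an automorphism of $C$.

**(O3)** A quaternion algebra with isotropic norm is isomorphic to $M_2(k)$, with $N=\det$. If the norm of $C$ is isotropic, then $G$ is split.

## 2. Elements that are not unipotent

Call $g\in G(k)$ *cyclic* if $V$ is spanned by the vectors $g^nv$ for some $v\in V$. The first lemma is a form of the observation of Taussky and Zassenhaus [TZ] that a matrix conjugating a cyclic matrix to its transpose is symmetric. That observation is applied to $3\times3$ matrices in [ST1]. Here we apply it directly to $V$.

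**Lemma 1.** *If $g$ is cyclic and $h\in G(k)$ satisfies $hgh^{-1}=g^{-1}$, then $h^2=1$.*

*Proof.* The scalar
$$(hg^mv,\,g^nv)=(g^{-m}hv,\,g^nv)=(hv,\,g^{m+n}v)$$
is symmetric in $m$ and $n$. Hence $h$ is self-adjoint on $V$. It is also an isometry, so $h=h^{-1}$. ∎

**Lemma 2.** *If $g$ is neither cyclic nor unipotent, then $g$ stabilizes a quaternion subalgebra.*

*Proof.* Since $g$ is not cyclic, some eigenvalue $\lambda\in\bar k$ has an eigenspace of dimension at least 2 in $V\otimes\bar k$.

*Case $\lambda\ne\pm1$.* The adjoint of $g$ is $g^{-1}$, so the eigenspace of $\lambda^{-1}$ has the same dimension. Thus $g+g^{-1}$ has an eigenspace of dimension at least 4, for the eigenvalue $\mu=\lambda+\lambda^{-1}$.

The minimal polynomial of $\mu$ over $k$ therefore divides at least four invariant factors of $g+g^{-1}$ on $V$. Since $2\cdot4>7$, it is linear, so $\mu\in k$. By the same inequality, the $\mu$-eigenspace in $V$ is not totally isotropic. Choose $x$ in it with $N(x)\ne0$. Then
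$$g^2x=\mu gx-x,\qquad 2(x,gx)=\mu N(x).$$
The Gram determinant of $x,gx$ is $N(x)^2(1-\mu^2/4)$, which is nonzero because $\lambda\neq\pm1$. So $x$ and $gx$ span a nondegenerate $g$-stable plane. By (O1), it generates a $g$-stable quaternion subalgebra.

*Case $\lambda=\pm1$.* Let $C_+$ and $C_-$ be the generalized eigenspaces of $g$ on $C$ for $1$ and $-1$. Since $g$ is an isometry, they are nondegenerate and orthogonal to each other. Since $g$ is an automorphism, $C_\epsilon C_\eta\subseteq C_{\epsilon\eta}$. So $C_+$ and $C_+\oplus C_-$ are nondegenerate $g$-stable subalgebras.

The second contains $1$ and a plane of $V$, so it has dimension 4 or 8. If the dimension is 4, we are done. If it is 8, then $C_-\ne0$, because $g$ is not unipotent. Multiplication by an element of $C_-$ of nonzero norm is then a bijection of $C$ that interchanges $C_+$ and $C_-$. Hence $\dim C_+=4$. ∎

The next statement is due to Wonenburger [W].

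**Lemma 3.** *If $g$ stabilizes a quaternion subalgebra $D$, then $g$ is strongly real.*

*Proof.* For $p,q\in D$ with $N(p)=N(q)\ne0$, the formula in (O2) shows that
$$\phi_{p,q}(x+y\ell)=pxp^{-1}+(qyp^{-1})\ell$$
is an automorphism of $C$. Clearly $\phi_{p,q}\phi_{p',q'}=\phi_{pp',qq'}$. If $\operatorname{tr}p=\operatorname{tr}q=0$, then $p^2=q^2\in k^\times$, so $\phi_{p,q}$ is an involution.

By the Skolem–Noether theorem, $g$ acts on $D$ as conjugation by some $p$. Also $g\ell=r\ell$ with $r\in D$ and $N(r)=1$. Hence $g=\phi_{p,q}$ with $q=rp$. It suffices to find $i,j\in D$ with
$$\operatorname{tr}i=\operatorname{tr}(ip)=0,\qquad \operatorname{tr}j=\operatorname{tr}(jq)=0,\qquad N(i)=N(j)\ne0,$$
for then $g=\phi_{i,j}\,\phi_{ip,jq}$ is a product of two involutions.

The three linear equations $\operatorname{tr}e=\operatorname{tr}(ep)=\operatorname{tr}(eq)=0$ have a nonzero solution $e\in D$. If $N(e)\neq0$, take $i=j=e$.

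Otherwise $e^2=0$, and we can identify $D$ with $M_2(k)$ so that $e$ is the matrix unit $E_{12}$. The equations then say that $p$ and $q$ are upper triangular. If the diagonal entries of $p$ are equal, take $i=\operatorname{diag}(1,-1)$. If they differ, let $i$ interchange the two vectors of an eigenbasis of $p$. Choose $j$ from $q$ in the same way. The trace conditions hold, and $N(i)=N(j)=-1$. ∎

**Proposition 4.** *A real element of $G(k)$ that is not unipotent is strongly real.*

*Proof.* Use Lemma 1 if the element is cyclic, and Lemmas 2 and 3 if it is not. ∎

The only element that is both semisimple and unipotent is $1$. So the semisimple half of [ST1, Theorem 6.3] is now proved.

## 3. Unipotent elements

### Standard facts on the split group

Suppose $G$ is split. We recall its description by root elements; see [Ca, Chapters 5, 7, 8] and [H, §33.5]. Let $B=TU$ be the group of $k$-points of a Borel subgroup, with split torus $T$ and unipotent radical $U$. Let $\alpha$ and $\beta$ be the short and long simple roots.

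The map $t\mapsto(\alpha(t),\beta(t))$ is an isomorphism $T\to(k^\times)^2$, and $t\,x_\gamma(r)\,t^{-1}=x_\gamma(\gamma(t)r)$ for each root $\gamma$. Name the six positive root subgroups
$$x=x_\alpha,\qquad y_i=x_{\beta+i\alpha}\quad(0\le i\le3),\qquad z=x_{2\beta+3\alpha}.$$
For $m\in k^4$ put $y(m)=y_0(m_0)y_1(m_1)y_2(m_2)y_3(m_3)$. Every element of $U$ has a unique expression
$$u=y(m)\,x(s)\,z(c).$$

Choose the signs in a Chevalley basis so that $[X_\alpha,X_{\beta+i\alpha}]=(i+1)X_{\beta+(i+1)\alpha}$ for $i=0,1,2$. Chevalley's commutator formula then gives the following.

**(R1)** The group $Z=z(k)$ is central in $U$. The groups $y_i(k)$ and $y_j(k)$ commute unless $i+j=3$, and
$$[y_0(r),y_3(r')]=z(\pm rr'),\qquad [y_1(r),y_2(r')]=z(\pm3rr').$$

**(R2)** Modulo $Z$ we have $x(r)\,y(m)\,x(-r)\equiv y(A_rm)$, where
$$A_rm=(m_0,\ \ m_1+rm_0,\ \ m_2+2rm_1+r^2m_0,\ \ m_3+3rm_2+3r^2m_1+r^3m_0).$$

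We also use the standard description of the subgroups containing $B$.

**(R3)** Every proper subgroup of $G(k)$ containing $B$ lies in one of the two standard maximal parabolic subgroups $P$. The Levi quotient of $P$ is $GL_2(k)$, and $U$ is the preimage in $P$ of the upper unitriangular group.

### Reduction to $U$

**Lemma 5.** *Let $G$ be any group of type $G_2$, and let $u\ne1$ be unipotent in $G(k)$. Then $G$ is split and $u$ is conjugate to an element of $U$.*

*Proof.* Since $u-1$ is nilpotent and nonzero on $V$, there is a nonzero $e=uv-v\in V$ with $ue=e$. Then $N(e)=(ue,uv)-(e,v)=0$, so $G$ is split.

The group $G(k)$ is transitive on the nonzero isotropic vectors of $V$. Indeed, each such vector lies in a hyperbolic plane of $V$, so it is a nonzero nilpotent element of a subalgebra isomorphic to $M_2(k)$. All nonzero nilpotent $2\times2$ matrices are conjugate, and isomorphisms of quaternion subalgebras extend by (O2).

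A highest weight vector of $V$ spans a $B$-stable line, and it is isotropic because its weight is nonzero. After conjugating $u$, we may assume that this vector is $e$. The stabilizer of the line $ke$ contains $B$ and $u$, and it is proper by transitivity. So $u$ lies in a group $P$ as in (R3). Its image in $GL_2(k)$ is unipotent, hence conjugate to an upper unitriangular matrix. Thus $u$ is conjugate into $U$. ∎

### The factorization

Call $u=y(m)x(s)z(c)$ *regular* if $sm_0\ne0$. This is the usual notion of a regular unipotent element.

**Proposition 6.** *An element $u\in U$ is strongly real if $\operatorname{char}k\ne3$ or if $u$ is not regular.*

*Proof.* Suppose first that $u$ satisfies one of the following conditions. In the table, the arguments of the root elements are omitted, and the last column defines an involution $\tau\in T$.

| | condition | $u=u_1\cdot u_2$ | $(\alpha(\tau),\beta(\tau))$ |
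|---|---|---|---|
| I | $m_1=m_3=0$ | $y_0y_2z\cdot x$ | $(-1,-1)$ |
| II | $m_0=m_2=0$ | $y_1y_3z\cdot x$ | $(-1,\,1)$ |
| III | $s=c=0$ | $y_0y_1\cdot y_2y_3$ | $(1,\,-1)$ |

In each row, $\tau$ inverts every root element shown. By (R1), the root elements within $u_1$ commute, and so do those within $u_2$. Hence $\tau$ inverts both $u_1$ and $u_2$, and
$$u=(u_1\tau)(\tau u_2)$$
is a product of two involutions.

It remains to reach I, II or III by conjugation. Conjugation within $U$ does not change $s$. By (R1) and (R2), replacing $u$ by $x(r)ux(-r)$, or by $y(n)^{-1}uy(n)$, changes $m$ respectively as follows:
$$m\longmapsto A_rm,\tag{1}$$
$$m\longmapsto m+A_sn-n=m+(0,\ \ sn_0,\ \ s^2n_0+2sn_1,\ \ s^3n_0+3s^2n_1+3sn_2).\tag{2}$$

- If $s\ne0$ and $\operatorname{char}k\ne3$, choose $n_0$ and then $n_2$ in (2) to reach I.
- If $s\ne0$ and $m_0=0$, choose $n_1$ in (2) to reach II.
- If $s=0$ and $(m_0,m_3)\ne(0,0)$, conjugate by $y_3(r)$ or $y_0(r)$. By (R1), this adds $\pm rm_0$ or $\pm rm_3$ to $c$, so we can reach III.
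- If $s=m_0=m_3=0$, then either $m_1=0$ and I holds, or $r=-m_2/(2m_1)$ in (1) gives II.

These cases cover everything except $\operatorname{char}k=3$ with $sm_0\neq0$. ∎

Proposition 4, Lemma 5 and Proposition 6 prove the Theorem when $\operatorname{char}k\ne3$.

## 4. Regular unipotent elements in characteristic 3

Let $\operatorname{char}k=3$ and let $G$ be split. The map $u\mapsto(s,m_0)$ is a homomorphism $U\to k^2$, and conjugation by $t\in T$ multiplies its two coordinates by $\alpha(t)$ and $\beta(t)$. So every regular element of $U$ is conjugate to one with $s=m_0=1$. For such an element put
$$\delta(u)=m_3-m_1.$$

**Proposition 7.** *Let $u\in U$ have $s=m_0=1$. If $\delta(u)\in\wp(k)$, then $u$ is strongly real. Otherwise $u$ is not real.*

*Proof.* Move (1) adds $r^3-r$ to $\delta$. Move (2) adds $n_0$ to both $m_1$ and $m_3$. So the class of $\delta(u)$ modulo $\wp(k)$ is invariant under conjugation by $U$. If this class is zero, use (1) to make $m_1=m_3$, and then (2) to reach condition I. Thus $u$ is strongly real.

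Conversely, suppose that $u$ is real. Let $\tau$ be the involution in row I, and put $u'=x(-1)\,\tau u^{-1}\tau\,x(1)$. Then
$$u'\equiv y(1,-m_1,m_2,-m_3)\,x(1)\pmod Z,$$
so $\delta(u')=-\delta(u)$. Since $u$ is real, $u'=huh^{-1}$ for some $h\in G(k)$. We claim that $h\in U$.

By the Bruhat decomposition, $h=b_1\dot wb_2$, where $b_1,b_2\in B$ and $\dot w$ represents an element $w$ of the Weyl group. The regular element $b_2ub_2^{-1}$ lies in $U\cap\dot w^{-1}U\dot w$. This group is generated by the root subgroups of the positive roots that $w$ keeps positive. Hence $w$ keeps both $\alpha$ and $\beta$ positive, so $w=1$ and $h\in B$. Both $u$ and $u'$ have $s=m_0=1$, so the $T$-component of $h$ is trivial. This proves the claim.

It follows that $\delta(u)\equiv-\delta(u)$ modulo $\wp(k)$. Therefore $\delta(u)=-2\delta(u)\in\wp(k)$. ∎

**Proof of the Theorem.** Non-unipotent elements are covered by Proposition 4. By Lemma 5, nontrivial unipotent elements exist only when $G$ is split, and they are conjugate into $U$. Propositions 6 and 7 show that each of them is either strongly real or not real. The second possibility occurs only for regular elements in case $(*)$. This proves (a) and (b).

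In case $(*)$, choose $d\in k\setminus\wp(k)$. By Proposition 7, the unipotent element
$$x_\beta(1)\,x_{\beta+3\alpha}(d)\,x_\alpha(1)$$
is not real. This proves (c). ∎

For example, $(*)$ holds for $G_2$ over every finite field of characteristic 3, because $r\mapsto r^3-r$ has kernel $\mathbb F_3$. Over $\mathbb F_3$ one can take $d=1$.
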